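# The Cost of Decentralization in Network MIMO: A Square-Root Law and an Exact Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** $K$ transmitters share the data of $K$ users, but each has its own estimate of the channel. We prove two theorems about the sum degrees of freedom (DoF), valid for arbitrary codes. First, if $m$ transmitters know the channel and the others do not, the DoF is $\Theta(\sqrt{mK})$. The previous bounds were $m+1$ and $K$. In particular, a single informed antenna yields unbounded DoF as $K$ grows. Second, for every $K$ and every profile of estimation accuracies, we determine exactly when the network attains the DoF of its centralized counterpart.

## 1. Model and results

There are $K\ge2$ single-antenna transmitters (TXs) and $K$ single-antenna users. In slot $t$,

$$Y(t)=G(t)X(t)+Z(t),\qquad \hat G^{(j)}(t)=G(t)+P^{-\alpha_j/2}N^{(j)}(t).$$

All entries of $G,Z,N^{(j)}$, over all slots, are independent $\mathcal{CN}(0,1)$, and $1\ge\alpha_1\ge\dots\ge\alpha_K\ge0$. We call TX $j$ *informed* if $\alpha_j=1$ and *uninformed* if $\alpha_j=0$.

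User $k$ wants an independent message $W_k$. The input $X_j(t)$ may depend on $W=(W_1,\dots,W_K)$, on shared randomness, and on $\hat G^{(j)}(1),\dots,\hat G^{(j)}(t)$. Each TX has average power at most $P$. The users know $G$. This is the model of [2] with Gaussian fading and errors.

Put $L=\log_2P$, and let $D(\alpha)=\limsup_{P\to\infty}C_\Sigma(P)/L$, where $C_\Sigma$ is the sum capacity. Our lower bounds also hold for the liminf.

### Previous results

If all TXs share the best estimate, the DoF is

$$D_c=1+(K-1)\alpha_1,$$

by Davoodi and Jafar [6]. For $K=2$, active-passive zero-forcing gives $D=D_c$ [5]. Bazco-Nogueras et al. strengthened this to a vanishing rate loss relative to centralized zero-forcing, first for $K=2$ [1] and then for larger networks with enough well-informed antennas [3].

For general $K$, Bazco-Nogueras, de Kerret, Gesbert and Gresset [2] proved $D\le D_c$. They also proved equality when

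$$\alpha_1=\dots=\alpha_m\le \frac1{1+K(K-m-1)}.$$

A converse below the centralized bound is known for two multi-antenna users [4]. To my knowledge, none was known for any number of single-antenna users. With $m<K$ informed TXs and the rest uninformed, the best bounds I know were $m+1\le D\le K$.

### New results

**Theorem 1 (square-root law).** For every $K$ and $\alpha$,

$$\max\Big\{1,\ \tfrac12\sqrt{K\alpha_1},\ \tfrac14\sqrt K\,\|\alpha\|_2\Big\}\ \le\ D\ \le\ 1+\min_{1\le m<K}\Big(K\alpha_{m+1}+6\sqrt{mK\alpha_1}\Big).\tag{1}$$

If $m$ TXs are informed, $1\le m<K$, and the rest are uninformed, then

$$\frac{mK}{2\sqrt{mK}+m+1}\ \le\ D\ \le\ 2\sqrt{mK}+m+1.\tag{2}$$

In particular, (1) gives, up to absolute constant factors,

$$D(\underbrace{1,\dots,1}_{m},\beta,\dots,\beta)\asymp\sqrt{mK}+K\beta,\qquad D(\alpha_1,\beta,\dots,\beta)\asymp1+\sqrt{K\alpha_1}+K\beta .$$

**Theorem 2 (exact threshold).** Let $\Gamma_m=\sum_{j=m+1}^{K-1}(\alpha_1-\alpha_j)$.

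(a) $D=D_c$ if and only if

$$\alpha_1+K\sum_{j=2}^{K-1}(\alpha_1-\alpha_j)\le1.\tag{3}$$

(b) For $1\le m\le K-2$,

$$D\le D_c-\frac{\alpha_1+K\Gamma_m-1}{K(K-m)-1}.\tag{4}$$

(c) Suppose $\alpha_1=\dots=\alpha_m$ and the other $M=K-m\ge2$ TXs are uninformed. Then (4) is an equality whenever

$$\frac1{1+K(M-1)}\le\alpha_1\le\frac K{1+K(K-1)(M-1)}.$$

For example, $D(\alpha_1,0,0)$ equals $1+2\alpha_1$ on $[0,\frac14]$ and $\frac65(1+\alpha_1)$ on $[\frac14,\frac37]$. Outside the region (3), the loss from decentralization grows linearly in $\log P$, so no analogue of the vanishing loss of [1] can hold for capacity.

### Ideas used

Retransmitting overheard interference is due to Maddah-Ali and Tse [7], and was brought to this model in [2]. Our main scheme treats overheard signals as helper data in a storage repair problem. It uses the monomial alignment of Cadambe and Jafar [8], in the spirit of its application to code repair in [9]. Section 2.2 adapts the signal alignment of [10, 11]. The rounding in Section 3 is the consistency idea of [1]. Lemma 3 refines the aligned-images bound of [6]. A $\sqrt K$ lower bound is known in a different setting, the interference channel with delayed channel knowledge at every TX [12].

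## 2. The lower bounds in Theorem 1

We use three standard facts.

**(F1)** A *symbol of level $p$* is uniform on a disc of radius $cP^{p/2}$, where the constant $c$ is small enough to meet the power constraint. Consider a scheme of fixed length carrying independent symbols. Suppose each user estimates its symbols with mean-square error $O(1)$ on an event of probability at least $1-\delta$, determined by the channels, estimates and shared randomness.

Revealing the event costs at most one bit. So each user's mutual information is at least $(1-\delta)L\sum p-O(1)$, summed over its symbols, and an outer code achieves this. We let $\delta\to0$ after $P\to\infty$.

**(F2)** While other signals of power $O(P^p)$ are present, TX 1 can multicast to all users at rate $(1-p)L-O(1)$. The users treat the other signals as noise and then subtract the multicast. A number with second moment $O(P^q)$, rounded to $\mathbb Z[i]$, takes at most $qL+O(1)$ bits. In particular, $D\ge1$.

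**(F3)** If $r$ linearly independent polynomials are evaluated at $T\ge r$ independent points having densities, the resulting matrix has rank $r$ almost surely.

For a matrix $z$ and an integer matrix $\mu$ of the same shape, write $z^\mu=\prod z_{ab}^{\mu_{ab}}$. Let $e_{ab}$ be the matrix unit. For a given shape, let $\mathcal B$ and $\mathcal B^+$ be the sets of matrices with entries in $\{0,\dots,N-1\}$ and $\{0,\dots,N\}$ respectively. Then $|\mathcal B^+|/|\mathcal B|\to1$ as $N\to\infty$.

We first describe the scheme without noise or estimation errors.

### 2.1 One set of syndromes serves all users

A *session of width* $M\le K$ has $K|\mathcal B|$ slots, where $\mathcal B$ has shape $K\times M$. Split the slots into equal sets $T_1,\dots,T_K$. In slot $t\in T_k$, TXs $1,\dots,M$ send a vector $s(t)\in\mathbb C^M$ of fresh symbols for user $k$. This requires no channel knowledge.

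User $k$ needs $M-1$ more equations for each of its slots. A *task* supplies one such equation, for all users at once.

Choose generic vectors $f(t)\in\mathbb C^M$. For $t\in T_k$, let $\tilde G(t)$ consist of the first $M$ columns of $G(t)$, with row $k$ replaced by $f(t)$. Define the *syndromes*

$$\sigma_a[\mu]=\sum_t\tilde G(t)^\mu s_a(t),\qquad a\le M,\quad \mu\in\mathcal B^+.$$

For each user $k$ and each $\mu\in\mathcal B$,

$$\sum_{a=1}^M\sigma_a[\mu+e_{ka}]=\sum_{t\notin T_k}\tilde G(t)^\mu\,Y_k(t)+\sum_{t\in T_k}\tilde G(t)^\mu\,\big(f(t)\cdot s(t)\big).\tag{5}$$

User $k$ knows the first sum on the right. The square matrix $(\tilde G(t)^\mu)_{\mu\in\mathcal B,\,t\in T_k}$ is invertible by (F3). So if user $k$ receives the left sides of (5), it learns $f(t)\cdot s(t)$ for every $t\in T_k$. Its own observations and $M-1$ tasks with independent choices of $f$ then determine all its symbols.

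Thus about $M|\mathcal B|$ syndromes yield $K|\mathcal B|$ useful equations.

**One transmitter.** Use symbols of level $\alpha_1$. TX 1 computes the syndromes from its estimates, with mean-square error $O(1)$, then rounds and multicasts them. The users' linear filters depend only on $G$ and are bounded with probability at least $1-\delta$. By (F1) and (F2), letting $N\to\infty$,

$$D\ge\frac{\alpha_1KM}{K+\alpha_1M(M-1)}.$$

If $\alpha_1\ge1/K$, the choice $M=\lceil\sqrt{K/\alpha_1}\rceil\le K$ gives $D\ge\frac12\sqrt{K\alpha_1}$. Otherwise this follows from $D\ge1$.

To benefit from several TXs, we let them deliver tasks simultaneously.

### 2.2 Emulating a channel known in advance

Take $\mathcal B$ of shape $K\times K$. Fix public matrices $z(1),\dots,z(|\mathcal B|)$ such that $(z(\tau)^\kappa)_{\kappa\in\mathcal B,\tau}$ is invertible. Suppose TX $j$ has virtual inputs $x_j(\tau)$. During $(N+2)^{K^2}$ real slots, it sends

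$$X_j(t)=\sum_{\kappa\in\mathcal B^+}G(t)^{N-\kappa}\sum_\tau z(\tau)^\kappa x_j(\tau),$$

where $N-\kappa$ is taken entrywise.

Then $Y_k(t)$ is a fixed polynomial evaluated at $G(t)$, of degree at most $N+1$ in each entry. User $k$ recovers its coefficients by (F3). For $\kappa\in\mathcal B$, the coefficient of $G^{N-\kappa}$ is

$$\sum_j\sum_\tau z(\tau)^{\kappa+e_{kj}}x_j(\tau)=\sum_\tau z(\tau)^\kappa\Big(\sum_jz_{kj}(\tau)x_j(\tau)\Big).$$

So user $k$ recovers $\sum_jz_{kj}(\tau)x_j(\tau)$ for all $\tau$. By repetition, we can emulate any long generic sequence of public channel matrices, using $1+o(1)$ real slots per virtual slot as $N\to\infty$.

### 2.3 Simultaneous delivery

Choose a set $J$ of TXs and widths $M_j\le K$. Assign to each $j\in J$ some sessions of width $M_j$, with symbols of level $\alpha_j$, occupying $Kn_j$ slots in total. TX $j$ computes their syndromes.

Group the tasks of TX $j$ into *batches* $u$. Index the tasks in a batch by $\nu\in\mathcal B$, of shape $K\times(K-1)$, and write their syndromes as $\sigma_a^{u,\nu}[\mu]$. We take the $n_j$ large and sufficiently divisible.

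For each virtual slot, draw independent standard Gaussian variables $\gamma_j\in\mathbb C^{K\times M_j}$ and $v_j\in\mathbb C^{M_j}$ for every TX $j$, and $w_u\in\mathbb C$ for every batch $u$. Let column $j$ of $z$ be $\gamma_jv_j$. TXs outside $J$ have $M_j=1$ and stay silent. Write $z_{-j}$ for $z$ without column $j$. For a batch $u$ of TX $i$, define

$$\phi_{u,\mu,\nu}=w_u\,\gamma_i^{\mu}\,z_{-i}^{\nu},\qquad \langle\phi,x\rangle=\sum_\tau\phi(\tau)x(\tau).$$

Each TX $j\in J$ chooses $x_j$ to solve

$$\begin{aligned}
\langle v_{ja}\phi_{u,\mu,\nu},x_j\rangle&=\sigma_a^{u,\nu}[\mu]&&\text{for its own batches } u,\ a\le M_j,\ \mu\in\mathcal B^+,\ \nu\in\mathcal B,\\
\langle\phi_{u,\mu,\nu},x_j\rangle&=0&&\text{for all other batches } u,\ \mu\in\mathcal B,\ \nu\in\mathcal B^+.
\end{aligned}$$

The polynomials on the left are linearly independent. Different batches have different factors $w_u$. Within a batch of TX $i$, they are distinct monomials in $(\gamma_i,v_i,z_{-i})$, which has a joint density. By (F3), all the systems are solvable in

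$$(1+o(1))\Big(\max_{j\in J}M_j^2n_j+\sum_{j\in J}M_jn_j\Big)$$

virtual slots.

For a batch $u$ of TX $i$ and $\mu,\nu\in\mathcal B$, user $k$ computes

$$\Big\langle\phi_{u,\mu,\nu},\sum_jz_{kj}x_j\Big\rangle=\sum_a\langle v_{ia}\phi_{u,\mu+e_{ka},\nu},x_i\rangle+\sum_{j\ne i}\langle\phi_{u,\mu,\nu+e_{kj}},x_j\rangle=\sum_a\sigma_a^{u,\nu}[\mu+e_{ka}].$$

This is exactly what (5) requires.

**Noise and estimation errors.** Fix values of $f,\gamma,v,w$ for which the rank conditions hold for almost every channel realization. The delivery signal of TX $j$ is a linear form in symbols of level $\alpha_j$. Its coefficients are fixed polynomials in the current and past channel matrices. Substituting $\hat G^{(j)}$ for $G$ therefore changes each received signal by $O(1)$ in mean square. The users' filters are bounded with probability at least $1-\delta$, so (F1) applies.

Taking $n_j$ proportional to $M_j^{-2}$ gives

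$$D\ge\frac{K\sum_{j\in J}\alpha_j/M_j}{1+\sum_{j\in J}(K/M_j^2+1/M_j)}.\tag{6}$$

With $m$ informed TXs and $M_j=\lceil\sqrt{mK}\rceil$, this proves the lower bound in (2).

For general $\alpha\ne0$, put $D_0=\frac14\sqrt K\|\alpha\|_2$ and $c_j=(K\alpha_j/D_0-1)^+$. Then $\|c\|_2\ge3\sqrt K$ and $c_j\le4\sqrt K-1\le3K$. Let $J=\{j:c_j\ge3/2\}$.

The numbers $K/M$, for $1\le M\le K$, range from $1$ to $K$ with consecutive ratios at most $2$. So for $j\in J$ we can choose $M_j$ with $\xi_j=K/M_j\in[c_j/3,2c_j/3]$. The right side of (6) is at least $D_0$ exactly when $\sum_J\xi_j(c_j-\xi_j)\ge K$. This holds because

$$\sum_J\xi_j(c_j-\xi_j)\ge\tfrac29\sum_Jc_j^2\ge\tfrac29\big(9K-\tfrac94K\big)>K.$$

This proves the lower bound in (1). ∎

## 3. Achievability in Theorem 2

### Sufficiency of (3)

Assume $\alpha_1>0$. Let $V(G)$ have entries $v_{jk}=(G^{-1})_{jk}/(G^{-1})_{Kk}$. Then $GV$ is diagonal and $v_{Kk}=1$. Restrict these functions to a compact subset of their domain having probability at least $1-\delta$, and extend them to bounded Lipschitz functions, keeping $v_{Kk}=1$. Put $\hat V=V(\hat G^{(1)})$.

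For $2\le j\le K-1$, let $q_{jk}$ be $v_{jk}(G)$ rounded to a grid of mesh $\lambda P^{-\alpha_j/2}$, with a shared uniform random shift. TX 1 and TX $j$ compute this rounding from their own estimates. For a large constant $\lambda$, all these computations return $q_{jk}$ with probability at least $1-\delta$.

User $k$ has a symbol $s_k$ of level $\alpha_1$, and symbols $u_{jk}$ of level $\alpha_1-\alpha_j$ for $2\le j\le K-1$. The TXs send

$$X_1=\sum_k\hat v_{1k}s_k,\qquad X_j=\sum_k(q_{jk}s_k+u_{jk}),\qquad X_K=\sum_ks_k.$$

TX 1 also rounds and multicasts

$$E_{jk}=(q_{jk}-\hat v_{jk})s_k+u_{jk}=O\big(P^{(\alpha_1-\alpha_j)/2}\big).$$

This takes $K\Gamma_1L+O(1)$ bits per slot. The multicast is superposed on the next outer-code block. By (3) and (F2) it fits, apart from $O(1)$ bits per slot, which need a vanishing fraction of extra slots. The remaining multicast rate carries fresh data.

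After subtracting the contributions of the $E_{jk}$, user $k$ has $(G\hat Vs)_k+O(1)=(GV)_{kk}s_k+O(1)$. It recovers $s_k$, and then each $u_{jk}$ from $E_{jk}$, with mean-square error $O(1)$. The DoF achieved is

$$K\alpha_1+K\Gamma_1+(1-\alpha_1-K\Gamma_1)=D_c.$$

### Achievability in (c)

Count data and multicast load in symbols of level $\alpha_1$. The scheme above carries $KM$ symbols per slot, with load $K(M-1)$. Here is a second scheme, on slots $t=1,\dots,K$.

The uninformed TXs send $\sum_{k\ne t}p_{kt}$, where $p_{kt}\in\mathbb C^M$ is fresh data for user $k$. Let $c_i$ be column $i$ of $G(t)^{-1}$, and let $\bar c_i$ be its last $M$ entries. Write

$$p_{kt}=a_{kt}\bar c_k+b_{kt}\bar c_t+E_{kt},$$

where the first two entries of $E_{kt}$ vanish. TXs $1,\dots,m$ send their entries of $\sum_{k\ne t}(a_{kt}c_k+b_{kt}c_t)$. As above, using estimates in Lipschitz extensions of the coefficients causes only $O(1)$ errors.

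Put $b_k=b_{k,k+1}$, with indices modulo $K$. TX 1 multicasts all the $E_{kt}$, the $K(K-2)$ nontrivial differences $b_{kt}-b_k$, and $\sum_kb_k$.

After removing the $E$'s, user $k$ sees $a_{kt}$ in each slot $t\ne k$, and $\sum_{i\ne k}b_{ik}$ in slot $k$. It obtains $\sum_{i\ne k}b_i$, then $b_k$, then every $b_{kt}$, and hence every $p_{kt}$. This scheme carries $(K-1)M$ symbols per slot, with load $(K-1)(K(M-1)-1)/K$.

For both schemes, the number of symbols per slot at load $c$ is $KM(c+K-1)/(KM-1)$. In the stated range of $\alpha_1$, we can mix them so that $c=(1-\alpha_1)/\alpha_1$. This gives

$$D\ge\frac{KM(1+(K-2)\alpha_1)}{KM-1},$$

which is the right side of (4). ∎

## 4. Tools for the converses

Fix a large $P$ and a sequence of reliable codes of length $n$, with rates $R_k$ and sum rate $R_\Sigma$. Write $A\lesssim B$ if

$$A\le B+O(n\log L)+o(n),$$

with constants depending only on $K$. We let $n\to\infty$ and then $P\to\infty$. We say that $T$ *determines* $Q$ if $H(Q|T)\lesssim0$.

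Let $S$ comprise all channels, estimates and shared randomness, and give $S$ to the users. Let $F_j$ comprise the shared randomness and all estimates of TXs $j,\dots,K$ over the whole block. Then $X_j,\dots,X_K$ are functions of $(W,F_j)$.

Given $F_j$, the channel entries are independent Gaussians of variance $\varepsilon_j^2=(1+\sum_{i\ge j}P^{\alpha_i})^{-1}$. Put $s_j=\lceil\log(1/\varepsilon_j)\rceil$, so that $2s_j=\alpha_jL+O(1)$.

A *resolution* is a random sequence $r\in\mathbb Z_{\ge0}^n$ such that

$$|r|:=2\sum_t\mathbb E\,r(t)=O(nL).$$

The geometric maximum-entropy bound gives $H(r)\lesssim0$. Let $[y]_r$ be the sequence $2^{-r(t)}y(t)$, rounded entrywise to $\mathbb Z[i]$. Put

$$\Lambda(x)=\sum_t\mathbb E\log(1+\|x(t)\|^2).$$

A factor $\xi(t)$ is *tame* if $\mathbb E\log(1+|\xi(t)|)=O(1)$. Multiplication by a tame factor increases $\Lambda$ by at most $O(n)$. Norms of standard Gaussian matrices and of their inverses are tame.

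**Lemma 1.** Let $y,c$ be scalar sequences. Suppose $c$ and the resolution $r$ are functions of $T$, and $\Lambda(2^{-r}(y-c))=O(nL)$. Then

$$H([y]_r|T)\lesssim\Lambda(2^{-r}(y-c)).$$

*Proof.* Bound the entropy of each entry of $[y]_r-[c]_r$ by its cross-entropy against the distribution on $\mathbb Z[i]$ proportional to $(1+|z|^2)^{-1}\log^{-2}(2+|z|^2)$. By Jensen's inequality, the double-logarithmic terms total $O(n\log L)$. ∎

**Lemma 2.** Given $F$, let $g_i$ be $O(n)$ independent complex Gaussian vectors with covariances $v_iI$ and arbitrary means. Let $a_i,b_i$ be functions of $(T,F)$ with $\sum_i\mathbb E\log(1+|a_i\cdot g_i-b_i|^2)=O(n)$. Then

$$I(T;g|F)\ge\sum_i\mathbb E\log(1+v_i\|a_i\|^2)-O(n).$$

*Proof.* For fixed $a\neq 0$ and $b$, the conditional density of $a\cdot g_i-b$ is at most $1/(\pi v_i\|a\|^2)$. Hence, for all fixed $a,b$,

$$\mathbb E\big[(1+|a\cdot g_i-b|^2)^{-2}\mid F\big]\le\frac2{1+v_i\|a\|^2}.$$

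Apply the Donsker–Varadhan inequality to $\sum_i\log\dfrac{1+v_i\|a_i\|^2}{2(1+|a_i\cdot g_i-b_i|^2)^2}$. ∎

The next lemma rests on the fact that two inputs which a receiver confuses reveal information about its channel.

**Lemma 3.** Fix $0\le m<K$, and write $F,\varepsilon,s$ for $F_{m+1},\varepsilon_{m+1},s_{m+1}$. Let $\Omega$ be discrete, with finite entropy and $I(\Omega;S)\lesssim0$. Let $U\in(\mathbb C^{K-m})^n$ and a discrete variable $C$ be functions of $(\Omega,F)$, with $\Lambda(U)=O(nL)$. Let $y(t)=G'(t)U(t)$, where $G'$ consists of $a$ fixed rows and the last $K-m$ columns of $G$. Then there is a resolution $r$ such that

$$H(C,r,[U]_{r+s},[y]_r\mid S)\lesssim H(C,[y]_0\mid S)-a|r|.\tag{7}$$

*Proof.* Let $\Omega'$ be a conditionally independent copy of $\Omega$ given $(C,[y]_0,S)$. Let $U'$ be the corresponding input, and put

$$\Delta=U-U',\qquad r(t)=\big\lceil\tfrac12\log(1+\varepsilon^2\|\Delta(t)\|^2)\big\rceil.$$

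Every entry of $G'(t)\Delta(t)$ has modulus at most $\sqrt2$. Lemma 2 and $I(\Omega';S)\lesssim0$ give

$$a|r|\lesssim I(\Omega,\Omega';S|F)\lesssim H(\Omega|\Omega',F)-H(\Omega|\Omega',S).\tag{8}$$

For the last term,

$$H(\Omega|\Omega',S)=H(\Omega|C,[y]_0,S)\gtrsim H(\Omega)-H(C,[y]_0|S).$$

Let $\bar G=\mathbb E[G'|F]$ and $Q=(C,r,[U]_{r+s},[\bar GU]_r)$. In each slot,

$$\|\Delta\|\le2^{r+s},\qquad\|\bar G\Delta\|\le\big(\sqrt{2a}+\|G'-\bar G\|/\varepsilon\big)2^r.$$

So $(\Omega',F)$ determines $Q$, by Lemma 1 and $H(r)\lesssim0$. Since $Q$ is a function of $(\Omega,r,F)$,

$$H(\Omega|\Omega',F)\lesssim H(\Omega|Q,F)\lesssim H(\Omega)-H(Q|F)\le H(\Omega)-H(Q|S).$$

Substituting into (8) gives $H(Q|S)\lesssim H(C,[y]_0|S)-a|r|$. Finally, $(Q,S)$ determines $[y]_r$ by Lemma 1, because $y=\bar GU+(G'-\bar G)U$. ∎

We need three consequences.

**Comparison of receivers.** Let $y'$ be defined like $y$, using any $a'\le a$ rows. Given $(r,[U]_{r+s},S)$, the entropy of $[y']_0$ is $\lesssim a'(|r|+2ns)$. Hence (7) implies

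$$H([y']_0|C,S)\lesssim H([y]_0|C,S)+a'\alpha_{m+1}nL.\tag{9}$$

**What one user knows.** From now on put $s=s_1$, and let $y_k=(GX)_k$ be the noiseless output. Since $Y_k-[y_k]_0$ has bounded variance, $I(W_k;Y_k|[y_k]_0,S)=O(n)$. By Fano's inequality, $([y_k]_0,S)$ determines $W_k$.

Apply Lemma 3 with $m=0$, $\Omega=W$, $U=X$, $C=W_k$ and the single row $k$. Call the resulting resolution $r_k$. Realize all the $r_k$ on one probability space, and put

$$O_k=[y_k]_{r_k},\qquad\tilde S=(S,r_1,\dots,r_K).$$

Then

$$H(W_k,[X]_{r_k+s},O_k|\tilde S)\lesssim H([y_k]_0|S)-|r_k|.$$

By Lemma 1, the right side is both $\lesssim H(O_k|\tilde S)$ and $\lesssim nL-|r_k|$. Therefore

$$H(W_k,[X]_{r_k+s}\mid O_k,\tilde S)\lesssim0,\qquad H(O_k|\tilde S)\lesssim nL-|r_k|.\tag{10}$$

**A chain bound.** For a list of users $k_1,\dots,k_p$, let $\mu_i(t)=\min_{l\le i}r_{k_l}(t)$. By (10), the first $i-1$ outputs and $\tilde S$ determine $[X]_{\mu_{i-1}+s}$. By Lemma 1, the $i$th output adds entropy $\lesssim|(s+\mu_{i-1}-r_{k_i})^+|$. In each slot,

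$$(s+\mu_{i-1}-r_{k_i})^+=s+(\mu_{i-1}-\mu_i)-\min(r_{k_i}-\mu_i,s).$$

Summing, and using (10) for the first output, gives

$$H(O_{k_1},\dots,O_{k_p}|\tilde S)\lesssim(1+(p-1)\alpha_1)nL-|\mu_p|-\sum_i|\min(r_{k_i}-\mu_i,s)|.\tag{11}$$

With $p=K$, (10) and (11) recover the known bound $D\le D_c$.

## 5. The upper bounds in Theorem 1

Fix $1\le m<K$ and integers $1\le a,b<K$. We first isolate a window of about $\alpha_1L$ bits in each of the inputs $X_{>m}=(X_{m+1},\dots,X_K)$.

List the users in uniformly random order. We have $\mu_i-\mu_{i+1}=(\mu_i-r_{k_{i+1}})^+$, and by (10),

$$\sum_{i=1}^b|\mu_i-\mu_{i+1}|\le|\mu_1|\lesssim nL.$$

By averaging, there is a nonempty set $B$ of at most $b$ users such that $\rho=\min_{k\in B}r_k$ satisfies

$$\sum_{k=1}^K|(\rho-r_k)^+|\lesssim\frac KbnL.\tag{12}$$

Define

$$\Omega=(W,r_1,\dots,r_K),\qquad C_1=(r_1,\dots,r_K,[X_{>m}]_{\rho+s}),$$

$$U=2^{-\rho}\big(X_{>m}-2^{\rho+s}[X_{>m}]_{\rho+s}\big).$$

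Then $I(\Omega;S)\lesssim0$, both $C_1$ and $U$ are functions of $(\Omega,F_{m+1})$, and the entries of $U$ have modulus at most $2^s$. Applying (10) and (11) to $B$ gives

$$H(C_1|S)\lesssim(1+(b-1)\alpha_1)nL.$$

Partition the users into groups $A_1,\dots,A_{\lceil K/a\rceil}$ of size $a$, the last possibly smaller. Let $C_{i+1}=(C_i,W_{A_i})$. Let $z_i=[G_iU]_0$, where $G_i$ consists of rows $A_i$ and the last $K-m$ columns of $G$.

The variables $(z_i,C_i,[X_{\le m}]_0,S)$ give each $y_k$, $k\in A_i$, to within a tame multiple of $2^\rho$. Also $H([X_{\le m}]_0)\lesssim mnL$. By Lemma 1 and (10),

$$H(W_{A_i}|z_i,C_i,S)\lesssim mnL+\sum_{k\in A_i}|(\rho-r_k)^+|.$$

It follows that

$$H(W_{A_i}|C_i,S)\lesssim H(z_i|C_i,S)-H(z_i|C_{i+1},S)+mnL+\sum_{k\in A_i}|(\rho-r_k)^+|.$$

Now $H(z_1|C_1,S)\lesssim a\alpha_1nL$, and (9) gives

$$H(z_{i+1}|C_{i+1},S)-H(z_i|C_{i+1},S)\lesssim|A_{i+1}|\,\alpha_{m+1}nL.$$

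Since $nR_\Sigma\le H(C_1|S)+\sum_iH(W_{A_i}|C_i,S)$, summing and using (12) yields

$$D\le1+(b-1)\alpha_1+\frac Kb+a\alpha_1+m\Big\lceil\frac Ka\Big\rceil+K\alpha_{m+1}.\tag{13}$$

If $a\ge K$ or $b\ge K$, (13) still holds, because $D\le D_c$.

If $m>K\alpha_1$, then $D\le D_c\le1+\sqrt{mK\alpha_1}$. Otherwise take $b=\lceil\sqrt{K/\alpha_1}\rceil$ and $a=\lceil\sqrt{mK/\alpha_1}\rceil$. Then (13) gives

$$D\le1+K\alpha_{m+1}+2\sqrt{K\alpha_1}+2\sqrt{mK\alpha_1}+\alpha_1+m.$$

Since $\alpha_1+m\le2m\le2\sqrt{mK\alpha_1}$, this proves (1).

For (2), repeat the group argument with $\Omega=W$, $U=X_{>m}$, $\rho=0$ and $C_1$ empty. Now $H(z_1|S)\lesssim anL$, so for $a\le K$,

$$D\le a+m\lceil K/a\rceil+K\alpha_{m+1}.$$

Take $a=\lceil\sqrt{mK}\rceil$. This completes the proof of Theorem 1. ∎

## 6. The converse in Theorem 2

We prove (4). Its case $m=1$ shows that (3) is necessary; for $K=2$, condition (3) always holds.

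Put $M=K-m$. Fix a user $k$, and let $A$ be the set of the other $K-1$ users. In each slot, define

$$r_*=\min_{j\in A}r_j,\qquad\rho=\min\Big(\max_{j\in A}r_j,\ r_*+s\Big).$$

Let

$$\eta=H(W\mid W_A,[y_A]_\rho,\tilde S).$$

**Step 1: what the users in $A$ can learn.** By (10) and Lemma 1, $(O_A,\tilde S)$ determines $(W_A,[y_A]_\rho)$. Indeed, in slots where $\rho=\max_Ar_j$ we use the outputs themselves, and in the other slots we use $[X]_{r_*+s}$.

Apply (11) to $A$ in uniformly random order. Fix a slot and an integer $\lambda\in[r_*,\rho)$. The set $\{j\in A:r_j>\lambda\}$ is a nonempty proper subset of $A$, so it is an initial segment with probability at most $1/(K-1)$. Otherwise some $i$ satisfies $\mu_i\le\lambda<r_{k_i}$.

Each $i$ accounts for at most $\min(r_{k_i}-\mu_i,s)$ values of $\lambda$, because $\rho-r_*\le s$. Thus the average over orders of $r_*+\sum_i\min(r_{k_i}-\mu_i,s)$ is at least $\frac{K-2}{K-1}\rho$. Therefore

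$$nR_\Sigma-\eta\lesssim H(O_A|\tilde S)\lesssim(1+(K-2)\alpha_1)nL-\frac{K-2}{K-1}|\rho|.\tag{14}$$

**Step 2: a confusable pair.** Let $W'$ be a conditionally independent copy of $W$ given $(W_A,[y_A]_\rho,\tilde S)$. Let $\Delta=X-X'$ be the difference of the corresponding inputs, and put $\theta=\Lambda(2^{-\rho}\Delta_K)$.

Write the rows $A$ of $G(t)$ as $[B(t)\mid h(t)]$, with $B(t)$ square, and let $\ell=-B^{-1}h$. The two inputs produce the same $[y_A]_\rho$. Hence, in each slot,

$$|\Delta_j-\ell_j\Delta_K|\le\sqrt{2K}\,\|B^{-1}\|\,2^\rho\qquad(j<K).\tag{15}$$

Since $([y_k]_0,S)$ determines $W_k$, Lemma 1 and (15) give

$$\eta=H(W_k|W',\tilde S)\lesssim\Lambda(\Delta)\lesssim\theta+|\rho|.\tag{16}$$

**Step 3: what the pair reveals about the channel.** Let $\mathbf r=(r_1,\dots,r_K)$ and $T=(W,W',\mathbf r)$. We have $I(W',\mathbf r;S)=I(W,\mathbf r;S)\lesssim0$ and $W'_A=W_A$. So

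$$I(T;S)\lesssim H(W|W',\mathbf r)-H(W|W',\tilde S)\le nR_k-\eta.\tag{17}$$

For $m<j<K$, let $\mathcal G_j=(F_j,B,\ell_{j+1},\dots,\ell_{K-1})$, with each sequence taken over the whole block. Given $(F_j,B)$, the vectors $\ell(t)$ are independent Gaussians with covariances $\varepsilon_j^2(B(t)^*B(t))^{-1}$. So, given $\mathcal G_j$, the $\ell_j(t)$ are independent Gaussians with variances at least $\varepsilon_j^2/\|B(t)\|^2$.

Both $\Delta_j$ and $\Delta_K$ are functions of $(T,F_j)$. This is where decentralization enters. Apply Lemma 2 with $a=2^{-\rho}\Delta_K$ and $b=2^{-\rho}\Delta_j$, using (15). We get

$$I(T;\ell_j|\mathcal G_j)\gtrsim\theta-\alpha_jnL.$$

The variable $\mathcal G_j$ contains $(\mathcal G_{j+1},\ell_{j+1})$, and all these variables are functions of $S$. By the chain rule and (17),

$$(M-1)\theta-nL\sum_{j=m+1}^{K-1}\alpha_j\lesssim nR_k-\eta.\tag{18}$$

**Step 4: conclusion.** Eliminating $\theta$ between (16) and (18) gives

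$$M\eta\lesssim nR_k+(M-1)|\rho|+\big((M-1)\alpha_1-\Gamma_m\big)nL.$$

Substitute this into (14). Since $M\le K-1$, we have $\frac{M-1}M\le\frac{K-2}{K-1}$, so the terms in $|\rho|$ can be dropped. Thus

$$nR_\Sigma-\frac{nR_k}M\lesssim\Big(D_c-\frac{\alpha_1+\Gamma_m}M\Big)nL.$$

Averaging over $k$ gives

$$(KM-1)D\le KMD_c-K\alpha_1-K\Gamma_m=(KM-1)D_c-(\alpha_1+K\Gamma_m-1).$$

This is (4). Together with Section 3, it proves Theorem 2. ∎

## 7. What remains open

For $m=o(K)$ informed TXs, (2) places the constant in front of $\sqrt{mK}$ between $\frac12$ and $2$. We do not determine it. For general accuracy profiles, the two sides of (1) can differ by more than a constant factor. Finally, the alignment scheme uses very long blocks, and we make no claim about its performance at finite SNR.
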